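\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,centering,textwidth=6in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cR}{\mathcal{R}}

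\title[Jordan groups and four-manifolds]{Jordan properties of isometry groups of closed pseudo-Riemannian four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the isometry group of every closed smooth pseudo-Riemannian four-manifold is Jordan: its finite subgroups are abelian up to a bounded index. The new case is signature $(2,2)$. We obtain the same conclusion for all real analytic Cartan geometries of algebraic type on closed four-manifolds, including affine connections, projective structures and conformal structures of any signature.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds, maps and tensors are of class $C^\infty$, and the word \emph{analytic} means real analytic. A closed manifold is a compact manifold without boundary.

The following notion is due to Popov \cite{Po1}.

\begin{defn}
A group $\Gamma$ is \emph{Jordan} if, for some integer $J$, each finite subgroup of $\Gamma$ has a normal abelian subgroup of index at most $J$.
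\end{defn}

\begin{remark}\label{elementary}
One gets an equivalent definition by dropping the word ``normal''. Subgroups and finite products of Jordan groups are Jordan. So is a group that has a Jordan subgroup of finite index.
\end{remark}

Ghys asked whether the diffeomorphism group $\Diff(M)$ of a closed manifold $M$ is always Jordan; see the survey \cite{Mu2}. The answer is positive if $\dim M\le 3$ \cite{Zi}. It is negative in dimension four: Csik\'os, Pyber and Szab\'o \cite{CPS} adapted the theta group construction of Zarhin \cite{Za} to show that $\Diff(T^2\times S^2)$ is not Jordan.

This leads to the problem of deciding which geometric structures restore the Jordan property. The isometry group of a pseudo-Riemannian metric is a Lie group, and connected Lie groups are Jordan \cite{Po2}. But an indefinite metric on a closed manifold may have an isometry group with infinitely many components, so this does not answer the question.

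In dimension four the following is known.
\begin{itemize}
\item Isometry groups of closed Riemannian manifolds are compact, hence Jordan.
\item Isometry groups of closed Lorentz four-manifolds are Jordan (Mundet i Riera \cite{Mu1}).
\item Automorphism groups of symplectic structures and of almost complex structures on closed four-manifolds are Jordan (Mundet i Riera and S\'aez-Calvo \cite{MS}).
\end{itemize}

We settle the remaining signature $(2,2)$. It cannot be handled by considering one finite group at a time. Indeed, each group constructed in \cite{CPS} preserves some metric of this signature: take an invariant Riemannian metric and reverse its sign along the fibres $S^2$.

\begin{theorem}\label{main}
Let $(M,g)$ be a closed pseudo-Riemannian manifold of dimension four and of arbitrary signature. Then $\Isom(M,g)$ is Jordan.
\end{theorem}

In the analytic category no invariant metric is needed. The terminology of the next statement is recalled in Section \ref{cartan}.

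\begin{theorem}\label{mainan}
The automorphism group of an analytic Cartan geometry of algebraic type on a closed four-manifold is Jordan.
\end{theorem}

Applying it to the canonical Cartan connections of the classical structures \cite{CS}, we get the following.

\begin{corollary}
Let $M$ be a closed four-manifold with an analytic affine connection, an analytic projective structure, or an analytic conformal structure of any signature. Then the group of diffeomorphisms preserving this structure is Jordan.
\end{corollary}

We do not settle the problem in dimensions five and higher, and we do not know whether analyticity can be dropped from Theorem \ref{mainan}. Remark \ref{five} explains what changes in dimension five.

\begin{remark}\label{reduction}
Diffeomorphisms and geometric structures lift canonically to the orientation cover. By Remark \ref{elementary}, it is therefore enough to prove both theorems for connected oriented $M$ and for the subgroup of orientation-preserving automorphisms.
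\end{remark}

Both proofs start from a theorem of \cite{MS}, which produces fixed tori of large self-intersection from a non-Jordan group. Section \ref{prelim} recalls it and shows that such a group has no invariant submanifolds. In Section \ref{cartan} we study, in any dimension, fixed sets of periodic automorphisms of analytic geometries. Theorems \ref{main} and \ref{mainan} are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

We use the following notation.
\begin{itemize}
\item $\Fix(\phi)$ is the fixed set of a diffeomorphism $\phi$.
\item $\Sigma\cdot\Sigma$ is the self-intersection number of a closed orientable surface $\Sigma$ in an oriented four-manifold, that is, the Euler number of its normal bundle.
\item $G^0$ is the identity component of a Lie group $G$.
\item For a finite-dimensional real Lie algebra $\fk$, we write $\Int(\fk)$ for the normal subgroup of $\Aut(\fk)$ generated by all $\exp(\ad\eta)$, $\eta\in\fk$.
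\end{itemize}

A diffeomorphism $\phi$ of finite order of a connected manifold preserves a Riemannian metric. Hence the components of $\Fix(\phi)$ are submanifolds, and the differential of $\phi$ at a fixed point has the same order as $\phi$. In particular, if $\phi$ has order $m\ge3$, then it acts on the normal planes of a component of codimension two as a rotation of order $m$.

We rely on two published results.

\begin{theorem}[\cite{Zi}]\label{three}
If $Y$ is a closed three-manifold, then $\Diff(Y)$ is Jordan.
\end{theorem}

As in Remark \ref{reduction}, it does not matter whether $Y$ is connected or orientable.

\begin{theorem}[\cite{MS}]\label{MS}
Let $M$ be a closed connected oriented four-manifold.
\begin{itemize}
\item[(i)] If a subgroup $\Gamma\subset\Diff(M)$ is not Jordan, then there are elements $\phi_i\in\Gamma$ of finite orders tending to infinity, and components $\Sigma_i$ of $\Fix(\phi_i)$, such that each $\Sigma_i$ is a two-torus and $|\Sigma_i\cdot\Sigma_i|\to\infty$.
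\item[(ii)] The automorphism group of any almost complex structure on $M$ is Jordan.
\end{itemize}
\end{theorem}

\begin{lemma}\label{invariant}
Let $M$ be a closed connected four-manifold and let $\Gamma\subset\Diff(M)$ be a subgroup that is not Jordan.
\begin{itemize}
\item[(i)] There is no nonempty closed $\Gamma$-invariant submanifold of positive codimension.
\item[(ii)] Every smooth $\Gamma$-invariant function on $M$ is constant.
\item[(iii)] If $M$ and the elements of $\Gamma$ are analytic, then the only closed $\Gamma$-invariant analytic subsets are $\emptyset$ and $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $S$ is such a submanifold. The rays in the fibres of the normal bundle $TM|_S/TS$ form a closed three-manifold $Y$, and $\Gamma$ acts on $Y$.

Let $\phi\in\Gamma$ have finite order and act trivially on $Y$. Then $\phi$ fixes $S$ pointwise. It acts on each normal space by a positive scalar, which must be $1$. So its differential at a point of $S$ is unipotent and of finite order, whence $\phi=\mathrm{id}$. Thus every finite subgroup of $\Gamma$ embeds in $\Diff(Y)$. By Theorem \ref{three}, $\Gamma$ is Jordan, a contradiction.

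(ii) By Sard's theorem, a nonconstant invariant function has a nonempty regular level set. This contradicts (i).

(iii) Let $Z$ be a nonempty closed subanalytic set of dimension $d$. The points of $Z$ near which it is not a $d$-dimensional analytic submanifold form a closed subanalytic set of dimension less than $d$ \cite[Section 7]{BM}. This set is $\Gamma$-invariant whenever $Z$ is. Start from a nonempty proper invariant analytic subset and iterate the construction. The last nonempty set obtained is a submanifold of the kind excluded by (i).
\end{proof}

We also need two algebraic lemmas.

\begin{lemma}\label{schur}
Let $\Lambda\subset\GL_n(\BR)$ be finitely generated. There is a positive integer $C$ with the following property. If $\gamma\in\GL_n(\BR)$ has finite order and normalizes $\Lambda$, then $\gamma^C$ centralizes $\Lambda$.
\end{lemma}

\begin{proof}
The entries of the elements of $\Lambda$ lie in a finitely generated field $F\subset\BR$. The $F$-linear span $B$ of $\Lambda$ has dimension at most $n^2$ over $F$. Conjugation by $\gamma$ is an $F$-linear automorphism of $B$ of finite order.

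Now we use the classical argument of Schur. The eigenvalues of this automorphism are roots of unity of degree at most $n^2$ over $F$. The algebraic closure of $\BQ$ in $F$ is a number field, so there are only finitely many such roots of unity. Take for $C$ a common multiple of their orders.
\end{proof}

\begin{lemma}\label{central}
Let $\fk$ be a finite-dimensional real Lie algebra, and let $\xi\in\fk$ be such that $\ad\xi$ is semisimple. If $\alpha\in\Int(\fk)$ commutes with $\ad\xi$, then $\alpha(\xi)=\xi$.
\end{lemma}

\begin{proof}
We have $\ad\alpha(\xi)=\ad\xi$, so $c=\alpha(\xi)-\xi$ is central in $\fk$. By Ado's theorem we may assume that $\fk$ is a Lie algebra of matrices. Then $\alpha$ is conjugation by a product $h$ of exponentials of elements of $\fk$. Every matrix that commutes with $\fk$ commutes with $h$; this applies to $c$.

Let $\xi=s+u$ be the Jordan decomposition of the matrix $\xi$, with $s$ semisimple and $u$ nilpotent. The operators $\ad s$ and $\ad u$ are polynomials in $\ad\xi$. Hence they preserve $\fk$ and give the Jordan decomposition of $\ad\xi$ on $\fk$. By assumption $[u,\fk]=0$, so $h$ commutes with $u$. It follows that
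$$h^jsh^{-j}=s+jc\qquad\text{for all } j\in\BZ.$$

The matrix $c$ commutes with $\xi$, hence with $s$, so $s$ and $c$ are simultaneously triangularizable over $\BC$. The spectrum of $s+jc$ does not depend on $j$, so $c$ is nilpotent. Finally, $s+c$ is conjugate to $s$ and is therefore semisimple. Uniqueness of the Jordan decomposition gives $c=0$.
\end{proof}

\section{Cartan geometries and periodic automorphisms}\label{cartan}

In this section $M$ is a closed connected analytic manifold of any dimension.

Let $G/H$ be a connected homogeneous space on which the Lie group $G$ acts faithfully, and let $\fg$ be the Lie algebra of $G$. A \emph{Cartan geometry} on $M$ modelled on $G/H$ is a principal $H$-bundle $P\to M$ with an $H$-equivariant $\fg$-valued one-form $\omega$ that trivializes $TP$ and restricts to the Maurer--Cartan form on the fibres. It is \emph{analytic} if $P$ and $\omega$ are. It is of \emph{algebraic type} if $H$ has finite index in a real linear algebraic group, and the action of $H$ on $\fg$ is the restriction of an algebraic representation.

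Fix an analytic geometry of algebraic type. Its (local) automorphisms are the (local) bundle automorphisms preserving $\omega$. Its infinitesimal automorphisms are called \emph{Killing fields}. We use the following standard facts; see \cite[Section 1.5]{CS} for the first and \cite{Me} for the others.

\begin{description}
\item[a] Local automorphisms are analytic and are determined by the maps they induce on the base. The automorphisms form a Lie group $\Aut(M)\subset\Diff(M)$, whose Lie algebra consists of the global Killing fields.

\item[b] The curvature of $\omega$, together with its derivatives of order at most $r$ along the $\omega$-constant vector fields, defines an analytic $H$-equivariant map
$$\kappa_r\colon P\to V_r.$$
Here $V_r$ is a finite-dimensional algebraic representation. The map $\kappa_r$ is invariant under local automorphisms.

\item[c] If $\kappa_r(b)=\kappa_r(b')$ for all $r$, then a unique germ of local automorphism sends $b$ to $b'$. A tangent vector at $b$ annihilated by all $d\kappa_r$ is the value of a unique germ of Killing field.

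\item[d] On the universal cover $\tilde M$, every germ of Killing field extends uniquely to a global Killing field.
\end{description}

We call the geometry \emph{locally homogeneous} if $\kappa_r(P)$ is a single $H$-orbit for every $r$.

\begin{remark}\label{isotropy}
Suppose that this holds, and fix $b\in P$. The stabilizers of the points $\kappa_r(b)$ form a decreasing chain of intersections of $H$ with algebraic groups. So they are eventually equal to one group $I$, which has finitely many components. For large $r$ the level set of $\kappa_r$ through $b$ is then a principal $I$-subbundle of $P$, independent of $r$.

By \textbf{c}, any two points of $M$ are related by a local automorphism, and local Killing fields span every tangent space of $M$. Moreover, the group $I_x$ of germs of local automorphisms fixing a point $x$ is isomorphic to $I$. Its Lie algebra consists of the germs of Killing fields that vanish at $x$.
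\end{remark}

The use of algebraic orbits in the next lemma, and of the action of the fundamental group on Killing fields in the proposition after it, goes back to Gromov \cite{Gr}.

\begin{lemma}\label{dichotomy}
If the only closed $\Aut(M)$-invariant analytic subsets of $M$ are $\emptyset$ and $M$, then the geometry is locally homogeneous.
\end{lemma}

\begin{proof}
Fix $r$. Choose an $H$-orbit in $\kappa_r(P)$ of the least possible dimension $d$. It is semialgebraic, so its Zariski closure $Z\subset V_r$ also has dimension $d$. The set $\kappa_r^{-1}(Z)$ is the preimage of a nonempty closed $\Aut(M)$-invariant analytic subset of $M$. Hence $\kappa_r(P)\subset Z$.

The points at which $Z$ is nonsingular of dimension $d$ form an $H$-invariant $d$-manifold $Z'$, and $\dim(Z\setminus Z')<d$. Every orbit in $\kappa_r(P)$ has dimension at least $d$. Therefore it is contained in $Z'$ and is open there. The preimages of these orbits partition $M=P/H$ into open sets. Since $M$ is connected, there is only one orbit.
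\end{proof}

\begin{proposition}\label{powers}
Suppose that the geometry is locally homogeneous. Then there are a finite connected cover $M'\to M$ and a positive integer $C$ with the following property. Let $\phi\in\Aut(M)$ have finite order, let $x\in\Fix(\phi)$, and let $x'\in M'$ lie over $x$. Then $\phi$ has a lift $\phi'\in\Aut(M')$ that fixes $x'$, and
$$(\phi')^C\in\Aut(M')^0.$$
\end{proposition}

\begin{proof}
Let $\pi$ be the group of deck transformations of $\tilde M$. Let $\fk$ be the finite-dimensional Lie algebra of Killing fields on $\tilde M$. By \textbf{d}, every germ $\psi$ of a local automorphism of $\tilde M$ induces an automorphism $\rho(\psi)$ of $\fk$, compatibly with composition. The group $\Lambda=\rho(\pi)$ is finitely generated, because $M$ is closed.

\smallskip
\textbf{Step 1. The cover.} Germs of local flows of Killing fields are sent by $\rho$ into $\Int(\fk)$. Fix $y\in\tilde M$ and let $\lambda\in\pi$. By Remark \ref{isotropy}, a composition $\psi$ of such germs takes $\lambda(y)$ to $y$. Then $\psi\circ\lambda\in I_y$. This shows that
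$$\Lambda\subset\Int(\fk)\,\rho(I_y).$$
Since $\rho(I_y^0)\subset\Int(\fk)$ and $I_y$ has finitely many components, the subgroup
$$\pi'=\{\lambda\in\pi\mid\rho(\lambda)\in\Int(\fk)\}$$
has finite index in $\pi$. Put $M'=\tilde M/\pi'$.

Given $\phi$, $x$ and $x'$, choose $\tilde x\in\tilde M$ over $x'$, and let $\tilde\phi$ be the lift of $\phi$ that fixes $\tilde x$. It has finite order and normalizes $\pi$. It also normalizes $\pi'$, because $\Int(\fk)$ is normal in $\Aut(\fk)$. So it induces a lift $\phi'$ that fixes $x'$.

\smallskip
\textbf{Step 2. A local flow.} Lemma \ref{schur} gives an integer $C_1$, independent of $\phi$ and $\tilde x$, such that $\rho(\tilde\phi)^{C_1}$ centralizes $\Lambda$. We may take $C_1$ divisible by $|I/I^0|$. Then the germ of $\tilde\phi^{C_1}$ is an element of finite order in the connected Lie group $I_{\tilde x}^0$. Hence it lies in a maximal compact torus $T$ of that group. Consider the subgroup
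$$T_1=\{t\in T\mid \rho(t)\text{ centralizes }\Lambda\},$$
which contains this germ.

The torus $T$ acts on $\End(\fk)\otimes\BC$ by conjugation, and $T_1$ is the pointwise stabilizer of the subset $\Lambda$. So $T_1$ is the intersection of the kernels of some of the weights of this representation. By local homogeneity and the conjugacy of maximal compact tori, the torus $T$ together with this representation is independent of all choices up to isomorphism. There are only finitely many subsets of the set of weights. Consequently $|T_1/T_1^0|$ divides an integer $C_2$ that is independent of $\phi$ and $\tilde x$.

Put $C=C_1C_2$. The germ of $\tilde\phi^C$ lies in the torus $T_1^0$. Thus, near $\tilde x$, the map $\tilde\phi^C$ is the time-one flow of a Killing field $\xi\in\operatorname{Lie}(T_1)\subset\fk$.

\smallskip
\textbf{Step 3. Descent.} The operator $\ad\xi$ is semisimple, since $T$ is compact. It commutes with $\Lambda$ by the definition of $T_1$. By Lemma \ref{central}, $\xi$ is invariant under $\pi'$. So $\xi$ descends to a Killing field on the closed manifold $M'$. Its time-one flow belongs to $\Aut(M')^0$ and agrees with $(\phi')^C$ near $x'$. By analyticity the two maps agree everywhere.
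\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mainan}}\label{proofs}

By Remark \ref{reduction}, we assume that $M$ is connected and oriented. We write $\Gamma$ for the group of orientation-preserving automorphisms of the structure in question, and suppose that $\Gamma$ is not Jordan.

\begin{proof}[Proof of Theorem \ref{main}]
If $g$ is definite, then $\Gamma$ is a compact Lie group. If $g$ or $-g$ is Lorentz, then $\Gamma$ is Jordan by \cite{Mu1}. So we may assume that $g$ has signature $(2,2)$.

\smallskip
\textbf{Step 1. The two halves of the curvature operator.} In this signature the Hodge operator $*$ on $\Lambda^2TM$ satisfies $*^2=1$. It gives a $\Gamma$-invariant orthogonal decomposition
$$\Lambda^2TM=\Lambda^+\oplus\Lambda^-$$
into bundles of rank three. Let $R$ be the curvature tensor. Let $\cR$ be the self-adjoint operator on $\Lambda^2TM$ defined by
$$\langle\cR(u\wedge v),w\wedge z\rangle=R(u,v,w,z),$$
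and let $\cR^\pm\in\End(\Lambda^\pm)$ be its diagonal blocks. The first Bianchi identity says that $\tr(*\cR)=0$, that is,
\begin{equation}\label{bianchi}
\tr\cR^+=\tr\cR^-.
\end{equation}
The coefficients of the characteristic polynomials of $\cR^+$ and $\cR^-$ are smooth $\Gamma$-invariant functions. By Lemma \ref{invariant}(ii), both polynomials are constant on $M$.

\smallskip
\textbf{Step 2. A fixed torus.} By Theorem \ref{MS}(i), there are an element $\phi\in\Gamma$ of finite order $m\ge3$ and a torus component $\Sigma$ of $\Fix(\phi)$ with $\Sigma\cdot\Sigma\ne0$. Along $\Sigma$ we have a $g$-orthogonal decomposition
$$TM|_\Sigma=T\Sigma\oplus N,\qquad T\Sigma=\ker(d\phi-1),\quad N=\operatorname{im}(d\phi-1).$$
The map $d\phi$ has order $m$ on each fibre of $N$. Elements of finite order in $O(1,1)$ have order at most two, so $N$ is definite. Then $T\Sigma$ is definite of the opposite sign.

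Since $\phi$ is an isometry that fixes $\Sigma$ pointwise, $d\phi$ commutes with parallel transport along curves in $\Sigma$. Hence the Levi-Civita connection restricts to a metric connection on the oriented definite plane bundle $N$. Let $e_1,e_2$ and $e_3,e_4$ be oriented orthonormal frames of $T\Sigma$ and $N$, with $e_1,\dots,e_4$ positively oriented. The Chern--Weil formula for the Euler number gives
$$\Sigma\cdot\Sigma=\pm\frac1{2\pi}\int_\Sigma R(e_1,e_2,e_3,e_4)\,dA.$$
So there is a point $x\in\Sigma$ at which
\begin{equation}\label{nonzero}
R(e_1,e_2,e_3,e_4)\ne0.
\end{equation}

\smallskip
\textbf{Step 3. A simple eigenvalue.} At $x$ put
$$\sigma^\pm=\frac1{\sqrt2}\,(e_1\wedge e_2\pm e_3\wedge e_4)\in\Lambda_x^\pm.$$
Then $\langle\sigma^\pm,\sigma^\pm\rangle=1$ and $\Lambda_x^\pm=\BR\sigma^\pm\oplus E^\pm$, where $E^+\oplus E^-=T_x\Sigma\wedge N_x$ is negative definite.

The map $d\phi$ fixes $\sigma^\pm$ and has no real eigenvalues on the planes $E^\pm$. It commutes with $\cR_x^\pm$. Therefore $\cR_x^\pm$ preserves both summands, and $\cR_x^\pm\sigma^\pm=a^\pm\sigma^\pm$ for some $a^\pm\in\BR$.

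The restriction of $\cR_x^\pm$ to the definite plane $E^\pm$ is self-adjoint, hence diagonalizable over $\BR$. Its eigenspaces are invariant under $d\phi$, which preserves no line in $E^\pm$. So this restriction is a scalar $b^\pm$. By \eqref{bianchi} and \eqref{nonzero},
$$a^++2b^+=a^-+2b^-,\qquad a^+-a^-=2R(e_1,e_2,e_3,e_4)\neq0.$$
It follows that $a^+\ne b^+$ or $a^-\ne b^-$. Reversing the orientation if necessary, we assume that $a^+\ne b^+$. Then $a:=a^+$ is a simple root of the characteristic polynomial of $\cR_x^+$.

\smallskip
\textbf{Step 4. An invariant almost complex structure.} By Step 1, $a$ is a simple root of the characteristic polynomial of $\cR^+$ at every point of $M$. Thus $\ell=\ker(\cR^+-a)$ is a smooth $\Gamma$-invariant line subbundle of $\Lambda^+$.

Since $\cR^+$ is self-adjoint, $\ell^\perp=\operatorname{im}(\cR^+-a)$. Since the root $a$ is simple, this image is complementary to $\ell$. So $\ell$ is nowhere isotropic. It is positive at $x$, hence positive everywhere. Consequently
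$$\hat M=\{\sigma\in\ell\mid\langle\sigma,\sigma\rangle=2\}$$
is a double cover of $M$, on which $\Gamma$ acts faithfully.

The metric identifies each bivector $\sigma$ with a skew endomorphism $J_\sigma$ of the tangent space. For $\sigma\in\Lambda^+$ one has
$$J_\sigma^2=-\tfrac12\langle\sigma,\sigma\rangle\,\mathrm{id}.$$
Indeed, this holds for the multiples of $e_1\wedge e_2+e_3\wedge e_4$. Their images under $SO(2,2)$ contain an open subset of $\Lambda^+_x$, and the identity is polynomial.

So the endomorphisms $J_\sigma$ define a $\Gamma$-invariant almost complex structure on $\hat M$. A subgroup of index at most two in $\Gamma$ preserves a component of $\hat M$ and acts faithfully on it. By Theorem \ref{MS}(ii), this subgroup is Jordan. Hence $\Gamma$ is Jordan, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainan}]
By Lemma \ref{invariant}(iii) and Lemma \ref{dichotomy}, the geometry is locally homogeneous. Let $M'$ and $C$ be as in Proposition \ref{powers}.

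Let $S$ be a maximal compact torus of $\Aut(M')^0$. Every element of finite order in $\Aut(M')^0$ is conjugate, within this group, to an element of $S$. The action of $S$ on the closed manifold $M'$ has only finitely many isotropy subgroups. The fixed set of $s\in S$ is determined by the list of those isotropy subgroups that contain $s$. So only finitely many subsets of $M'$ are fixed sets of elements of $S$. Hence there is a constant $B$ such that
\begin{equation}\label{bound}
|\Sigma'\cdot\Sigma'|\le B
\end{equation}
for every two-torus $\Sigma'$ that is a component of the fixed set of an element of finite order in $\Aut(M')^0$.

Now take $\phi_i$ and $\Sigma_i$ from Theorem \ref{MS}(i). Choose $i$ so large that the order of $\phi_i$ exceeds $\max(C,2)$ and $|\Sigma_i\cdot\Sigma_i|>B$. Let $\Sigma'$ be a component of the preimage of $\Sigma_i$ in $M'$. It is a torus that covers $\Sigma_i$ with some degree $d\ge1$.

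By Proposition \ref{powers}, $\phi_i$ has a lift $\phi'$ that fixes a point of $\Sigma'$ and satisfies $(\phi')^C\in\Aut(M')^0$. By uniqueness of lifts, $\phi'$ fixes $\Sigma'$ pointwise and has the same order as $\phi_i$. So $(\phi')^C$ rotates the normal planes of $\Sigma'$ nontrivially, and $\Sigma'$ is a component of its fixed set. But
$$|\Sigma'\cdot\Sigma'|=d\,|\Sigma_i\cdot\Sigma_i|>B,$$
which contradicts \eqref{bound}.
\end{proof}

\begin{remark}\label{five}
Both proofs use fixed points. In dimension five the Jordan property can fail through free actions, as the following variant of the construction of \cite{Za,CPS} shows.

For $n\ge2$, let $L_n\to T^2$ be the Hermitian line bundle obtained from $\BR^2\times\BC$ by the identifications
$$(x,y,w)\sim(x+k,\,y+l,\,e^{2\pi i nky}w),\qquad k,l\in\BZ.$$
The maps
$$(x,y,w)\mapsto(x+\tfrac1n,\,y,\,e^{2\pi iy}w),\qquad (x,y,w)\mapsto(x,\,y+\tfrac1n,\,w)$$
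generate a unitary action on $L_n$ of the Heisenberg group $H_n$ of order $n^3$. Abelian subgroups of $H_n$ have index at least $n$.

The group $H_n$ acts freely on the unit sphere bundle $Y_n$ of $L_n\oplus L_n^*$. Indeed, its centre acts freely on the fibres, and the quotient by the centre acts freely on $T^2$. The bundle $L_n\oplus L_n^*$ has zero first Chern class, so it is unitarily trivial. Hence $Y_n\cong T^2\times S^3$ for all $n$.

These actions can even be made to preserve a single contact structure. An invariant unitary connection, the complex structure of $T^2$ and the standard almost contact structure of $S^3$ give an $H_n$-invariant almost contact structure on $Y_n$. In a unitary trivialization it is homotopic to the product structure, since connections form an affine space.

By \cite{BEM}, each homotopy class of almost contact structures on a closed manifold contains an overtwisted contact structure, unique up to isotopy. Choose one on $Y_n/H_n$ in the class just described. Its pull-back to $Y_n$ is overtwisted, because an overtwisted disc lifts. By uniqueness, all these pull-backs are contactomorphic. So $T^2\times S^3$ carries a contact structure whose automorphism group is not Jordan. By Theorem \ref{three}, no such closed example exists in dimension three.

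We do not know whether the groups $H_n$ can all act faithfully by isometries of one pseudo-Riemannian metric on $T^2\times S^3$.
\end{remark}

\end{document}
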